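\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\sn}{\mathbb S^n}
\newcommand{\bbr}{\mathbb R}
\newcommand{\bbb}{\mathbb B^{n+1}}
\newcommand{\bbv}{\mathbb V}
\newcommand{\frh}{\mathfrak h}
\newcommand{\lam}{\lambda}
\newcommand{\Gam}{\Gamma}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Funk Transforms with Arbitrary Sets of Centers]
{Spherical Funk Transforms with an Arbitrary Set of Centers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 44A12; Secondary 30F40, 22E40}

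\begin{abstract}
We consider integrals of a function on the unit sphere $\sn$ over sections by all $k$-planes that meet a given set of centers, lying inside or outside the sphere. For every set of centers we give a necessary and sufficient condition of injectivity on $C(\sn)$ and on each $L^p(\sn)$, $1\le p\le\infty$, in terms of the group generated by the reflections about the centers. If this group has critical exponent $\delta$ and no fixed point in the closed ball, the function is recovered by a series that converges geometrically in $L^p$ for $(n-\delta)/(k-1)<p\le\infty$.
\end{abstract}

\maketitle

\section{Introduction}

Fix integers $1<k\le n$. A \emph{center} is a point $a$ of the projective completion of $\bbr^{n+1}$ which does not lie on the unit sphere $\sn$. The shifted Funk transform with center $a$ is
\[
(F_af)(\zeta)=\int_{\sn\cap\zeta}f(x)\,d\sigma(x),
\]
where $\zeta$ runs over the $k$-planes through $a$ that meet the open unit ball. Given a nonempty set $A$ of centers, we ask when $F_Af=(F_af)_{a\in A}$ determines $f$, and how $f$ can be recovered. Points of $\sn$ are left out because one such point already determines every continuous function; see \cite{H,Ru21}.

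If $a$ is the origin, $F_a$ is the classical transform of Funk and Helgason \cite{H}. Other interior centers were studied by Salman \cite{Sa}, Quellmalz \cite{Q}, Rubin \cite{Ru18}, and Agranovsky and Rubin \cite{AR1}, and exterior centers in \cite{AR2}. The kernel of $F_a$ consists of the functions which are odd, with a weight, under the reflection $\tau_a$ that swaps the ends of each chord through $a$.

Agranovsky and Rubin \cite{AR1} proved that two interior centers determine every $f\in C(\sn)$. Their reconstructing series converges in $L^p$ only for $p<p_0=n/(k-1)$. Agranovsky \cite{A} then settled the case of arbitrary pairs: $(F_a,F_b)$ is injective on $C(\sn)$ if and only if $\tau_a$ and $\tau_b$ generate an infinite group. Larger finite sets are discussed in \cite[Section 9]{A}, where questions about them are left open. We know of no earlier criterion for more than two centers, or for $L^p$ functions.

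The present paper has three aims. The first is an injectivity criterion for \emph{every} $A$ and \emph{every} $p$, in terms of the group $\Gam$ generated by the $\tau_a$, $a\in A$. On $C(\sn)$, and on $L^p(\sn)$ with $p\ge p_0$, it says that $F_A$ is non-injective exactly when $\Gam$ is finite and no product of an odd number of the $\tau_a$ is the identity.

The second is to make the criterion explicit for $p<p_0$. Here the threshold is, as a rule,
\[
p_A=\frac{n-\delta}{k-1},
\]
where $\delta$ is the critical exponent of $\Gam$. In particular, two interior centers determine $L^p$ functions if and only if $p\ge p_0$, and the least number of interior centers that can determine them is $\max\{2,\lceil n+2-p(k-1)\rceil\}$. The criterion itself involves a Poincar\'e series evaluated on the sphere. We show that for infinite $A$ it cannot always be replaced by the comparison of $p$ with $p_A$. For finite $A$ there is one case where we do not know whether such a replacement is possible; see Remark \ref{R:open}.

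The third is reconstruction. If $\Gam$ has no fixed point in the closed ball, we obtain a series that converges geometrically in $L^p$ for $p>p_A$, and uniformly for continuous functions.

\medskip
\noindent{\bf Plan of the Paper.}
Section 2 collects facts about M\"obius transformations and a single center. In Section 3 we state the criterion and apply it to non-discrete groups and to continuous functions. Section 4 is devoted to the exponent $p_A$, and Section 5 to reconstruction and stability. The criterion is proved in Section 6.

The principal statements are Theorems \ref{T:main}, \ref{T:nondiscrete}, \ref{T:C}, \ref{T:threshold}, and \ref{T:series}.

\section{Preliminaries}

\subsection{Notation}
We put $\lam=k-1$, so that $p_0=n/\lam$. Functions are real-valued, $dx$ is the surface measure on $\sn$, and $B(x,r)=\{y\in\sn:|y-x|\le r\}$. The open unit ball $\bbb$, with origin $o$, is regarded as the Klein model of hyperbolic space, and $\dist$ is the hyperbolic distance.

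Let $\bbv=\bbr^{n+1}\times\bbr$ carry the form $[(x,t),(y,u)]=x\cdot y-tu$. We embed $\bbr^{n+1}$ in the projective space of $\bbv$ by $x\mapsto(x,1)$. A center $a$ is represented by a vector $\hat a$, with $[\hat a,\hat a]=-1$ if $a$ is interior and $[\hat a,\hat a]=1$ if $a$ is exterior. Points at infinity count as exterior.

\subsection{M\"obius Transformations and Reflections}
The group $G=O^+(n+1,1)$ maps planes to planes. It acts on $\bbb$ by isometries and, faithfully, on $\sn$ by M\"obius transformations. For $g\in G$ and $x\in\sn$ define $J_g(x)>0$ by $g(x,1)=J_g(x)^{-1}(gx,1)$. Then
\be\label{E:conf}
J_{gh}(x)=J_g(hx)J_h(x),\qquad |gx-gy|^2=J_g(x)J_g(y)|x-y|^2,
\ee
so that $J_g$ is the conformal factor of $g$. Put $|g|=\dist(o,go)$ and write $g^{-1}(0,1)=(\xi_g\sinh|g|,\cosh|g|)$ with $\xi_g\in\sn$. We have
\be\label{E:J}
J_g(x)^{-1}=\cosh|g|-x\cdot\xi_g\sinh|g|=e^{-|g|}+\tfrac12|x-\xi_g|^2\sinh|g|,
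\ee
and hence
\be\label{E:Jb}
e^{-|g|}\le J_g(x)\le 4e^{-|g|}\,|x-\xi_g|^{-2}.
\ee
The operators
\[
(W_gf)(x)=J_g(x)^\lam f(gx)
\]
satisfy $W_gW_h=W_{hg}$, and $g\mapsto W_gf$ is continuous in $L^1(\sn)$.

The reflection about $a$ is the element of $G$ given by
\be\label{E:tau}
\tau_aX=[\hat a,\hat a]X-2[X,\hat a]\hat a .
\ee
For interior $a$ it is the hyperbolic point symmetry. For exterior $a$ it is the reflection in the \emph{mirror} $\hat a^\perp$. Clearly $g\tau_ag^{-1}=\tau_{ga}$. We write $W_a=W_{\tau_a}$.

Let $\Gam$ be generated by the $\tau_a$, $a\in A$. We say that $A$ has an \emph{odd relation} if a product of an odd number of these generators is the identity. The limit set $\Lambda$ is the set of accumulation points on $\sn$ of a $\Gam$-orbit in $\bbb$. The critical exponent is
\[
\delta=\limsup_{R\to\infty}R^{-1}\log N(R)\in[0,n],
\]
where $N(R)$ is the largest size of a $1$-separated subset of $\Gam o$ within distance $R$ of $o$. If $\Gam$ is infinite and discrete, $\delta$ is the abscissa of convergence of the Poincar\'e series
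\[
\mathcal P(s)=\sum_{\gamma\in\Gam}e^{-s|\gamma|}.
\]

\begin{lemma}\label{L:odd}
There is no odd relation if $n$ is even or if all centers are exterior. If $A$ has at most $n+1$ points, then there is no odd relation and $\Lambda\ne\sn$.
\end{lemma}
\begin{proof}
In the first two cases each $\tau_a$ has determinant $-1$. In the third, take $v\ne0$ orthogonal to all $\hat a$. Interior reflections send $v$ to $-v$ and exterior ones fix it. So a relation contains an even number of interior reflections and, by the determinant, an even number of exterior ones. Moreover, $[\gamma(0,1),v]$ is bounded for $\gamma\in\Gam$, whence $[(x,1),v]=0$ on $\Lambda$.
\end{proof}

\subsection{One Center}
For continuous functions the next lemma is contained in \cite{AR1,AR2}. The use of group invariance in its proof follows \cite{A}.

\begin{lemma}\label{L:one}
If $f\in L^1(\sn)$, then $F_af$ exists almost everywhere, and $F_af=0$ a.e.\ if and only if $W_af=-f$.
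\end{lemma}
\begin{proof}
By conformality, $(F_{ga}f)(g\zeta)=(F_aW_gf)(\zeta)$. Also $W_aW_g=W_gW_{ga}$. Since $G$ is transitive on interior and on exterior centers, it suffices to treat one center of each kind.

For $a=o$ the assertion is classical \cite{H,Ru13}. Let $a$ be the point at infinity of the last coordinate axis. Then $\zeta=\eta\times\bbr$, where $\eta$ is a $(k-1)$-plane in $\bbr^n$ at Euclidean distance $u<1$ from the origin. Projection onto $\bbr^n$ gives $(F_af)(\zeta)=\sqrt{1-u^2}\int_\eta\phi$, where
\[
\phi(y)=\frac{f(y,\sqrt{1-|y|^2})+f(y,-\sqrt{1-|y|^2})}{\sqrt{1-|y|^2}}\quad\text{for }|y|<1,
\]
and $\phi=0$ elsewhere. Here $\phi\in L^1(\bbr^n)$, and the $(k-1)$-plane transform is injective on $L^1(\bbr^n)$.
\end{proof}

\section{The Multiple Funk Transform}

\subsection{Injectivity Criterion}
Let $H^+$ and $H^-$ be the closures in $G$ of the sets of products of an even and of an odd number of the $\tau_a$, $a\in A$. The closure of $\Gam$ is the Lie group $H=H^+\cup H^-$. The subgroup $H^+$ has index at most two, so it contains the identity component $H^0$. Its coset $H^-$ is invariant under conjugation in $H$. The modular function of $H$ equals $1$ on the involutions $\tau_a$, and therefore $H$ is unimodular. Fix a Haar measure $dg$ on $H$ and put
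\[
P_s(x)=\int_HJ_g(x)^s\,dg,\qquad s\in\bbr,
\]
\[
X_s=\{x\in\sn:\ P_s(x)<\infty\ \text{ and }\ gx\ne x\text{ for all }g\in H^-\}.
\]

\begin{theorem}\label{T:main}
Let $A$ be any nonempty set of centers, $1\le p<\infty$, and $s=n-p\lam$. Then $F_A$ is injective on $L^p(\sn)$ if and only if $X_s$ has measure zero.
\end{theorem}

We postpone the proof to Section \ref{S:proof}. Since the fixed points of a nontrivial M\"obius transformation form a null set, the discrete case reads as follows.

\begin{corollary}\label{C:discrete}
Let $\Gam$ be discrete and $1\le p<\infty$. Then $F_A$ is injective on $L^p(\sn)$ if and only if $A$ has an odd relation or
\[
\sum_{\gamma\in\Gam}J_\gamma(x)^{n-p\lam}=\infty\quad\text{for almost all }x\in\sn.
\]
\end{corollary}

From now on an integrable function is taken equal to its Lebesgue value at each Lebesgue point, and to zero elsewhere. The operators $W_g$ respect this convention. By Lemma \ref{L:one} and the continuity of $g\mapsto W_gf$, the equation $F_Af=0$ is then equivalent to
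\be\label{E:auto}
J_g(x)^\lam f(gx)=\pm f(x)\quad\text{for all }x\in\sn,\ g\in H^\pm .
\ee
In particular, such an $f$ vanishes at every point fixed by an element of $H^-$.

\subsection{Non-discrete Groups}
Let $\frh$ be the Lie algebra of $H$, viewed as an algebra of skew operators on $\bbv$. The group $\Gam$ is discrete if and only if $\frh=0$.

\begin{lemma}\label{L:discrete}
If $\frh\hat a=0$ for all $a\in A$, then $\frh=0$.
\end{lemma}
\begin{proof}
Let $U$ be the span of the $\hat a$, and let $Y\in\frh$. By \eqref{E:tau}, $H$ acts on $\bbv/U$ by $\pm I$, so $Y\bbv\subset U$. Since $Y$ is skew and $YU=0$, also $Y\bbv\subset U^\perp$. The isotropic space $U\cap U^\perp$ has dimension at most one, while a skew operator has even rank. Hence $Y=0$.
\end{proof}

\begin{definition}
Let $1\le d\le n$ and $\bbr^{n+1}=\bbr^d\times\bbr^{n+1-d}$. The set $A$ is \emph{$d$-split} if, after it is moved by a suitable element of $G$,
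\begin{enumerate}
\item[(a)] its interior centers lie in $\bbr^d$;
\item[(b)] its exterior centers lie at infinity in directions from $\bbr^{n+1-d}$, and their reflections generate a finite group $\mathcal R\subset O(n+1-d)$ with $-I\notin\mathcal R\cap SO(n+1-d)$.
\end{enumerate}
\end{definition}

Thus a set of interior centers is $d$-split precisely when it lies in a $d$-plane.

\begin{theorem}\label{T:nondiscrete}
Let $1\le p<\infty$. If $A$ is $d$-split for some $d$ with $1\le d<n+1-p\lam$, then $F_A$ is not injective on $L^p(\sn)$. If $\Gam$ is not discrete, the converse is also true.
\end{theorem}
\begin{proof}
Write $x=(x',x'')\in\bbr^d\times\bbr^{n+1-d}$ and consider functions
\be\label{E:split}
f(x)=|x''|^{-\lam}\,u(x''/|x''|),\qquad u\ne0 .
\ee
In bispherical coordinates one sees that $f\in L^p(\sn)$ if and only if $u\in L^p(\mathbb S^{n-d})$ and $p\lam<n+1-d$. If $g\in G$ preserves the subspace $\bbr^{n+1-d}$ of $\bbv$ and acts there by $g''$, then $(gx)''=J_g(x)g''x''$. Hence $W_g$ replaces $u$ by $u\circ g''$. For an interior center in $\bbr^d$ we have $\tau_a''=-I$.

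If $A$ is $d$-split, the finite group $\mathcal R\cup(-\mathcal R)$ has a character that equals the determinant on $\mathcal R$ and $-1$ at $-I$. Average against it a bump function supported near a point with trivial stabilizer. This gives $u\ne0$ for which \eqref{E:split} lies in the kernel, and proves the first assertion.

Now let $\frh\ne0$, and let $f\ne0$ be an $L^p$ function with $F_Af=0$. Given $a\in A$ and $Y\in\frh$, put $v=Y\hat a$, so that $v\perp\hat a$, and
\[
Z_vX=[X,\hat a]v-[X,v]\hat a .
\]
By \eqref{E:tau}, $Y-\tau_aY\tau_a=2[\hat a,\hat a]Z_v$. Therefore $Z_v\in\frh$ for all $v\in\frh\hat a$.

Suppose that $a$ is exterior and $v\ne0$. After scaling, $[v,v]$ equals $1$, $0$, or $-1$, and accordingly $e^{tZ_v}\hat a$ equals
\[
\hat a\cos t+v\sin t,\qquad \hat a+tv,\qquad\text{or}\qquad\hat a\cosh t+v\sinh t .
\]
For all $x\in\sn$, with at most two exceptions, the null vector $X=(x,1)$ is orthogonal to $e^{tZ_v}\hat a$ for some $t$. This is clear in the first case. In the second, $[X,v]\ne0$ unless $X$ is parallel to $v$. In the third, $|[X,\hat a]|<|[X,v]|$ unless $X$ lies in the span of $\hat a$ and $v$. Such an $x$ is fixed by $e^{tZ_v}\tau_ae^{-tZ_v}\in H^-$, so $f=0$, a contradiction. Thus $\frh\hat b=0$ for every exterior $b\in A$.

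By Lemma \ref{L:discrete}, there is an interior $a\in A$ with $d=\dim\frh\hat a\ge1$. The space $U=\bbr\hat a\oplus\frh\hat a$ has signature $(d,1)$, and the operators $Z_v$, $v\in\frh\hat a$, generate $\mathfrak{so}(U)$. Every $Y\in\frh$ is the sum of some $Z_v$ and some $Y_0\in\frh$ with $Y_0\hat a=0$. Since $Y_0Y'\hat a=(Y_0Y'-Y'Y_0)\hat a$ for $Y'\in\frh$, the space $U$ is $\frh$-invariant. So the orbit $H^0a$ is the section of $\bbb$ determined by $U$, and the limit set of $H^0$ consists of the null lines of $U$. These lines span $U$, and $H^0$ is normal in $H$. Hence $H$ preserves $U$.

By \eqref{E:tau}, each $\hat b$, $b\in A$, therefore lies in $U$ or in $U^\perp$. If $b$ is interior, then $\hat b\in U$, because $U^\perp$ is positive definite. If $b$ is exterior, then $\hat b\in U^\perp$, because $\mathfrak{so}(U)\hat b=0$. We move $A$ so that $U^\perp=\bbr^{n+1-d}$. The group $\mathcal R$ is discrete by Lemma \ref{L:discrete}, applied to the exterior centers, and hence finite. Also $d\le n$, for otherwise $H^+$ is transitive on $\sn$ and every point is fixed by an element of $H^-$.

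The orbits of $SO_0(d,1)\subset H^+$ on $\{x\in\sn:x''\ne0\}$ are the level sets of $x''/|x''|$. By \eqref{E:auto}, $|x''|^\lam f(x)$ is constant on them. So $f$ has the form \eqref{E:split}, and $p\lam<n+1-d$. Finally, $u$ is odd and $u\circ r=(\det r)u$ for $r\in\mathcal R$. This excludes $-I\in\mathcal R\cap SO(n+1-d)$.
\end{proof}

In the situation reached in this proof, the orbit $Ha$ is a hyperbolic $d$-plane, so $\delta=d-1$. Thus, for non-discrete $\Gam$, either $F_A$ is injective on $L^1(\sn)$, or it is injective on $L^p(\sn)$ exactly for $p\ge p_A$.

\subsection{Continuous Functions}

\begin{theorem}\label{T:C}
Let $\mathcal X$ be one of the spaces $C^\infty(\sn)$, $C(\sn)$, or $L^p(\sn)$ with $p_0\le p\le\infty$. Then $F_A$ is non-injective on $\mathcal X$ if and only if $\Gam$ is finite and $A$ has no odd relation.
\end{theorem}
\begin{proof}
Suppose that $F_A$ is non-injective on $\mathcal X$, and hence on $L^{p_0}(\sn)$. Since $n+1-p_0\lam=1$, Theorem \ref{T:nondiscrete} shows that $\Gam$ is discrete. By Corollary \ref{C:discrete}, there is no odd relation and $\sum_{\gamma\in\Gam}1<\infty$.

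Conversely, let $\varepsilon$ be the character of $\Gam$ with $\varepsilon(\tau_a)=-1$. Let $\phi$ be a smooth bump supported near a point with trivial stabilizer. Then $\sum_\gamma\varepsilon(\gamma)W_\gamma\phi$ is a nonzero smooth function in the kernel.
\end{proof}

\begin{remark}
A finite group fixes a point of $\bbb$, which can be moved to $o$. So, up to the action of $G$, the non-injective sets in Theorem \ref{T:C} are the following. One takes points at infinity whose reflections generate a finite group $\mathcal R\subset O(n+1)$, and one may add the center $o$ unless $n$ is odd and $-I\in\mathcal R$.

Injectivity cannot be tested on pairs. Take three exterior centers whose mirrors meet a hyperbolic $2$-plane orthogonally along the sides of a triangle with all angles $\pi/4$. Each pair generates a group of order $8$ and is non-injective. The three together generate an infinite Coxeter group and determine every continuous function.
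\end{remark}

\section{The Critical Exponent}

\subsection{Discrete Groups}

\begin{lemma}\label{L:P}
Let $\Gam$ be discrete, let $A$ have no odd relation, and let $p\ge1$, $s=n-p\lam>0$. If $\mathcal P(s)=\infty$, then $F_A$ is injective on $L^p(\sn)$. The converse holds if $\Lambda\ne\sn$ or if $s<n/2$.
\end{lemma}
\begin{proof}
We use Corollary \ref{C:discrete} and \eqref{E:Jb}. The lower bound gives the first assertion. Let $\mathcal P(s)<\infty$. If $x\notin\Lambda$, then $|x-\xi_\gamma|$ is bounded below for all but finitely many $\gamma$, so $\sum_\gamma J_\gamma(x)^s<\infty$. If $s<n/2$, then $|x-\xi|^{-2s}$ is integrable, and $\int\sum_\gamma J_\gamma^s\,dx\le C\,\mathcal P(s)$.
\end{proof}

\begin{theorem}\label{T:threshold}
Let $\Gam$ be infinite and discrete. Assume one of the following:
\begin{enumerate}
\item[(a)] $\Gam$ is geometrically finite and $A$ has no odd relation;
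\item[(b)] $A$ is finite and all its centers are exterior;
\item[(c)] $A$ is finite and $n=2$.
\end{enumerate}
Then $F_A$ is injective on $L^p(\sn)$, $1\le p\le\infty$, if and only if $p\ge p_A$.
\end{theorem}
\begin{proof}
Theorem \ref{T:C} covers $p\ge p_0$, so let $s=n-p\lam>0$. The inequality $p\ge p_A$ means $s\le\delta$. An infinite geometrically finite group satisfies $\mathcal P(\delta)=\infty$, and either $\Lambda\ne\sn$ or $\delta=n$; see \cite{Bo,CI,Su84}. As $s<n$, case (a) follows from Lemma \ref{L:P}.

In cases (b) and (c) there is no odd relation, by Lemma \ref{L:odd}. In case (b), $\Gam$ is a Coxeter group with respect to the reflections in the walls of a chamber. No proper subset of these reflections generates it, so there are finitely many walls. Hence $\Gam$ is geometrically finite \cite{Bo}. In case (c), the finitely generated group $\Gam$ is geometrically finite or has $\delta=2$, by Canary's theorem \cite{Ca} and the tameness theorem \cite{Ag,CG}. If $\delta=2$, then $p_A=0$ and $\mathcal P(s)=\infty$.
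\end{proof}

For general $A$, the number $n/2$ in Lemma \ref{L:P} cannot be increased. The construction below is in the spirit of Patterson's examples of Fuchsian groups \cite{Pa}.

\begin{theorem}\label{T:example}
For every $R>0$ there is a countable set $A$ of exterior centers such that $\Gam$ is discrete, $\delta\le n/2+\pi/(2R)$, and $F_A$ is injective on $L^1(\sn)$.
\end{theorem}
\begin{proof}
For $x\in\sn$ and $t\ge1$ let $\Pi(x,t)=\{z\in\bbb:z\cdot x\ge\tanh t\}$. This half-space cuts from $\sn$ a cap of radius comparable to $e^{-t}$. Choose $\Pi_i=\Pi(x_i,t_i)$, $i\ge1$, one after another, with $t_i\ge1$ as small as possible subject to $\dist(\Pi_i,\Pi_j)\ge2R$ for $j<i$. Then $t_i\to\infty$. Let $A$ consist of the centers with mirrors $\partial\Pi_i$. The reflections $\tau_i$ generate a discrete group whose chamber $D$ is the closure of $\bbb\setminus\bigcup\Pi_i$.

By minimality, each $\Pi(x,t)$ is within distance $2R$ of some $\Pi_i$ with $t_i\le t$. For large $t$, the cap of this $\Pi_i$ meets the cap of $\Pi(x,t-2R)$. So the open caps of the $\Pi_i$ fill a fixed proportion of $B(x,C_Re^{-t})$. Their complement $Z$ has no density points and is a null set.

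If $s>0$ and $\sum_\gamma J_\gamma(x)^s<\infty$, choose $\gamma$ that maximizes $J_\gamma(x)$. Then $J_{\tau_i}(\gamma x)\le1$ for all $i$, which by \eqref{E:J} means $\gamma x\in Z$. So the series diverges almost everywhere, and $F_A$ is injective on $L^1(\sn)$.

To estimate $\delta$, define on $D$
\[
\chi_i=\cos\Big(\frac\pi2\min\Big\{1,\frac{\dist(\cdot,\Pi_i)}R\Big\}\Big),\qquad
\chi_0=\Big(1-\sum_{i\ge1}\chi_i^2\Big)^{1/2}.
\]
Let $u$ be smooth on $D$ with compact support. Extend $\chi_0u$ by zero, and $\chi_iu$ by reflection in $\partial\Pi_i$ and then by zero. The bottom of the spectrum of hyperbolic space is $n^2/4$, so in the hyperbolic metric
\[
\frac{n^2}4\int_Du^2\le\sum_{i\ge0}\int_D|\nabla(\chi_iu)|^2\le\int_D|\nabla u|^2+\frac{\pi^2}{4R^2}\int_Du^2 .
\]
The manifold $H^+\backslash\bbb$ is the double of $D$. Hence the bottom of its spectrum is at least $n^2/4-\pi^2/(4R^2)$. By \cite{Su87}, it equals $\delta(n-\delta)$ whenever $\delta\ge n/2$. This gives the bound on $\delta$.
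\end{proof}

\begin{remark}\label{R:open}
For $n\ge3$ and large $R$, these sets have $p_A>1$, although they determine all integrable functions. We do not know whether a \emph{finite} set, with $\Gam$ discrete and no odd relation, can be injective on $L^p$ for some $p<p_A$. By the above, this would require $n\ge3$, $p\le p_0/2$, at least $n+2$ centers, not all exterior, and a geometrically infinite group with $\Lambda=\sn$ and $\delta<n-1$. Theorem \ref{T:main} applies to such sets in any case.
\end{remark}

\subsection{Small Sets of Centers}

\begin{corollary}\label{C:two}
Let $A=\{a,b\}$ and let $\Gam$ be infinite. Then $F_A$ is injective on $L^p(\sn)$ if and only if
\[
p\ge\frac n{k-1},\qquad p\ge\frac{n-1/2}{k-1},\qquad\text{or}\qquad p\ge1,
\]
according as the line through $a$ and $b$ crosses, touches, or misses $\sn$.
\end{corollary}
\begin{proof}
The span of $\hat a,\hat b$ is Lorentzian, degenerate, or Euclidean. Accordingly, $g=(\tau_b\tau_a)^2$ is a hyperbolic translation, a parabolic translation, or a rotation of infinite order. In the first two cases $\Gam$ is discrete, and $|g^j|$ equals $cj+O(1)$ or $2\log j+O(1)$. So $\mathcal P(s)$ diverges exactly for $s\le0$ or $s\le1/2$, and we apply Theorem \ref{T:C} and Lemmas \ref{L:odd} and \ref{L:P}. In the third case $\Gam$ is not discrete and $A$ is not split, so Theorem \ref{T:nondiscrete} applies.
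\end{proof}

For interior centers $a_1,a_2,a_3$ put
\[
c_{ij}=\cosh\dist(a_i,a_j)=\frac{1-a_i\cdot a_j}{\sqrt{(1-|a_i|^2)(1-|a_j|^2)}},\qquad\Delta=\det(c_{ij}).
\]
Since $-\Delta$ is the Gram determinant of the $\hat a_i$, we have $\Delta\ge0$, with equality exactly for collinear centers.

\begin{corollary}\label{C:three}
Let $k=n$. Three interior centers determine all functions in $L^1(\sn)$ if and only if $0<\Delta\le1$.
\end{corollary}
\begin{proof}
Here $s=1$, and only $d=1$ is allowed in Theorem \ref{T:nondiscrete}. That theorem gives non-injectivity if $\Delta=0$, and injectivity if $\Delta>0$ and $\Gam$ is not discrete. Let $\Delta>0$, and let $M$ be the hyperbolic plane through the centers. If $\Gam$ is discrete, then by Lemmas \ref{L:odd} and \ref{L:P} injectivity means $\mathcal P(1)=\infty$. For a finitely generated Fuchsian group this holds if and only if $\Gam\backslash M$ has finite area.

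The half-turns $\tau_i=\tau_{a_i}$ of $M$ are represented by $Y_i\in SL(2,\bbr)$ with $Y_i^2=-I$ and $\operatorname{tr}Y_iY_j=-2c_{ij}$. The group of even products acts faithfully on $M$ and is generated by $Y_1Y_2$ and $Y_3Y_2$. Their commutator represents $(\tau_1\tau_2\tau_3)^2$. By Fricke's identity its trace is
\be\label{E:trace}
4(c_{12}^2+c_{23}^2+c_{13}^2)-8c_{12}c_{23}c_{13}-2=2-4\Delta .
\ee
Two matrices whose commutator has trace at most $-2$ generate a discrete group. The quotient is a punctured torus of finite area if the trace is $-2$, and a one-holed torus of infinite area otherwise \cite[Section 3]{Go}. This settles the case $\Delta\ge1$.

If $0<\Delta<1$, then $\tau_1\tau_2\tau_3$ fixes a point $v\in M$. The centers are the midpoints of the sides of the triangle with vertices $v$, $\tau_3v$, $\tau_2\tau_3v$, and each $\tau_i$ moves this triangle across one side. If $\Gam$ is discrete, the union of the images of the triangle is closed, and it is open at every point outside $\Gam v$. So it covers $M$, and the area is finite.
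\end{proof}

\begin{corollary}
Let $1\le p<\infty$. The least number of interior centers for which $F_A$ can be injective on $L^p(\sn)$ is
\[
\max\{2,\ \lceil n+2-p(k-1)\rceil\}.
\]
\end{corollary}
\begin{proof}
One center never suffices. If $2\le m<n+2-p\lam$, then any $m$ centers lie in an $(m-1)$-plane and do not suffice, by Theorem \ref{T:nondiscrete}. Let $m$ be the stated number. If $m=2$, then $p\ge p_0$, and Corollary \ref{C:two} applies. If $m\ge3$, choose $m$ affinely independent centers. By \eqref{E:trace}, the first three can be chosen so that $(\tau_1\tau_2\tau_3)^2$ is a rotation of infinite order. Then $\Gam$ is not discrete, and Theorem \ref{T:nondiscrete} gives injectivity.
\end{proof}

\section{Norm Convergent Reconstruction}

\subsection{The Reconstructing Series}
By Lemma \ref{L:one}, $F_af$ determines
\[
q_a=f+W_af .
\]
The proof of that lemma reduces the computation of $q_a$ to inversion of the Funk or the $(k-1)$-plane transform. Explicit formulas are given in \cite{AR1,AR2} and, for $L^p$ functions, in \cite{Ru13}.

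For a word $\omega=(a_1,\dots,a_m)$ in $A$ put $V_\omega=(-W_{a_1})\cdots(-W_{a_m})$. Then
\be\label{E:tele}
f-V_\omega f=\sum_{j=1}^mV_{(a_1,\dots,a_{j-1})}\,q_{a_j}.
\ee
An \emph{averaging operator} is a finite sum $T=\sum_i\chi_iV_{\omega_i}$, where $\chi_i\in C^\infty(\sn)$ and $\sum_i\chi_i=1$. By \eqref{E:tele}, the function $q=f-Tf$ is given by a finite formula in the data $q_a$.

\begin{theorem}\label{T:series}
Suppose that $\Gam$ has no fixed point in the closed unit ball; this holds, for instance, if $A$ contains two interior centers. Let $1\le p_1<\infty$ and $p_1>p_A$. Then there is an averaging operator $T$ whose norm on $L^p(\sn)$ is at most $1/2$ for all $p_1\le p\le\infty$. For these $p$ and all $f\in L^p(\sn)$,
\[
f=\sum_{j=0}^\infty T^jq,\qquad\Big\|f-\sum_{j=0}^{m-1}T^jq\Big\|_p\le2^{-m}\|f\|_p,
\]
and there is a finite set $A_0\subset A$ such that
\be\label{E:stab}
\|f\|_p\le C\sum_{a\in A_0}\|q_a\|_p .
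\ee
In particular, the series converges uniformly on $\sn$ for continuous $f$.
\end{theorem}
\begin{proof}
Only the norm estimate needs proof. We count shadows of orbit points, as is customary in the theory of Kleinian groups; cf.\ \cite{BJ}. The constants below do not depend on $p$, $g$, or $R$.

Every point of $\sn$ is moved by some $\tau_b$. By compactness there are $c>0$ and a finite set $A_1\subset A$ such that each ball $B(\xi,c)$ is disjoint from $\tau_bB(\xi,c)$ for some $b\in A_1$. Given $g\in\Gam$, take such a $b$ for $\xi=\xi_g$. Take a smooth $\chi_g$, $0\le\chi_g\le1$, equal to $0$ on $B(\xi_g,c)$ and to $1$ on $\tau_bB(\xi_g,c)$, and a word $\omega$ with $V_\omega=\pm W_g$. Then
\[
T_g=\chi_gV_\omega-(1-\chi_g)W_bV_\omega
\]
is an averaging operator, and $T_gf$ depends only on the values of $W_gf$ on $K_g=\sn\setminus B(\xi_g,c)$. By \eqref{E:Jb}, $J_g$ is comparable to $e^{-|g|}$ on $K_g$. A change of variable gives
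\be\label{E:Tg}
\|T_gf\|_p\le C\|W_gf\|_{L^p(K_g)}\le Ce^{(n/p-\lam)|g|}\,\|f\|_{L^p(gK_g)} .
\ee

If $\delta=0$, put $\delta'=0$. Otherwise choose $0<\delta'<\delta$ with $(n-\delta')/p_1<\lam$. The orbit $\Gam o$ is unbounded, since $\Gam$ fixes no point of $\bbb$. Hence, by the definition of $\delta$, for arbitrarily large $R$ there is a set $S\subset\Gam$ of $N\ge e^{\delta'R}$ elements such that $R-1\le|g|\le R$ on $S$ and the points $go$, $g\in S$, are $1$-separated.

We claim that each $y\in\sn$ lies in at most $C$ of the sets $gK_g$, $g\in S$. Let $y\in gK_g$ and $t=|g|$. Then $J_{g^{-1}}(y)^{-1}=J_g(g^{-1}y)\le Ce^{-t}$. Since $go=\xi_{g^{-1}}\tanh t$, formula \eqref{E:J} gives
\[
\cosh\dist(go,\,y\tanh t)=1+\tfrac12|y-\xi_{g^{-1}}|^2\sinh^2t\le C .
\]
So $go$ lies within a bounded distance of $y\tanh R$, and the claim follows from separation.

Put $T=N^{-1}\sum_{g\in S}T_g$. For finite $p$, convexity gives $\|Tf\|_p^p\le N^{-1}\sum_{g\in S}\|T_gf\|_p^p$. By \eqref{E:Tg} and the claim,
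\[
\|Tf\|_p\le CN^{-1/p}e^{(n/p-\lam)R}\|f\|_p\le Ce^{((n-\delta')/p_1-\lam)R}\|f\|_p .
\]
For $p=\infty$ this follows directly from \eqref{E:Tg}. It remains to take $R$ large.
\end{proof}

\subsection{The Endpoint}

\begin{theorem}\label{T:endpoint}
Let $1<p<\infty$. If $F_A$ is non-injective on $L^r(\sn)$ for all $1\le r<p$, then \eqref{E:stab} fails for every finite $A_0\subset A$.
\end{theorem}
\begin{proof}
Take $h\ne0$ in $L^r(\sn)$ with $F_Ah=0$, and put $f=|h|^{r/p}\operatorname{sgn}h\in L^p(\sn)$. Then $W_af=-J_{\tau_a}^{\lam(1-r/p)}f$. Hence $\|q_a\|_p\le C_a(1-r/p)\|f\|_p$, and we let $r\to p$.
\end{proof}

Thus, when both Theorems \ref{T:threshold} and \ref{T:series} apply, there is no uniqueness for $1\le p<p_A$ and there is stable reconstruction for $p>p_A$. If $p_A>1$, then at $p=p_A$ there is uniqueness without stability.

\begin{remark}
For two interior centers one can reconstruct $f$ at the endpoint too. Let $a^*,a,b,b^*$ lie in this order on a chord with ends $a^*,b^*$. The map $g=\tau_b\tau_a$ is the translation towards $b^*$ by $\ell=2\dist(a,b)$. Take a smooth $\chi$ equal to $0$ near $a^*$ and to $1$ near $b^*$, and put
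\[
T_m=\chi W_g^m+(1-\chi)W_g^{-m}.
\]
Then $f-T_mf$ is obtained by gluing the partial sums of the two series of \cite{AR1}. As in \eqref{E:Tg},
\[
\|T_mf\|_p\le Ce^{(n/p-\lam)m\ell}\|f\|_{L^p(E_m)},
\]
where the sets $E_m$ shrink to $\{a^*,b^*\}$. So $f-T_mf\to f$ in $L^p(\sn)$ for every $f\in L^p(\sn)$ in the whole range of uniqueness, $p_0\le p\le\infty$.
\end{remark}

\section{Proof of Theorem \ref{T:main}}\label{S:proof}

In Steps I and II we assume that $f\in L^p(\sn)$ is nonzero and satisfies \eqref{E:auto}, and show that $X_s$ has positive measure. Step I adapts a density point argument of Sullivan \cite{Su81}. Step III proves the converse by a variant of the Poincar\'e series.

\medskip
STEP I. Changing the sign of $f$ if necessary and using Egorov's theorem, we find $c>0$ and a compact set $E$ of positive measure such that $c\le f\le2c$ on $E$ and
\be\label{E:Leb}
\lim_{r\to0}\ \sup_{x\in E}\ r^{-n}\int_{B(x,r)}|f(y)-f(x)|\,dy=0 .
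\ee
We claim that the closed set $Q=\{g\in H:gE\cap E\ne\emptyset\}$ is compact.

Otherwise there are $g_j\in H$ and $x_j\in E$ with $|g_j|\to\infty$ and $g_jx_j\in E$. Write $J_j=J_{g_j}$, $\xi_j=\xi_{g_j}$, and $r_j=|x_j-\xi_j|$. By \eqref{E:auto}, $1/2\le J_j(x_j)\le2$. By \eqref{E:J}, for large $j$ the numbers $r_j^2\sinh|g_j|$ lie between two positive constants. In particular $r_j>0$ and $r_j\to0$. On the annulus
\[
D_j=\{y\in\sn:3r_j\le|y-x_j|\le4r_j\}
\]
we have $2r_j\le|y-\xi_j|\le5r_j$. So \eqref{E:J} gives, for large $j$,
\be\label{E:ratio}
\frac1{25}\le\frac{J_j(y)}{J_j(x_j)}\le\frac13,\qquad y\in D_j .
\ee
It follows from \eqref{E:conf} that $g_jD_j\subset B(g_jx_j,8r_j)$, and the Jacobian $J_j^n$ is at least $50^{-n}$ on $D_j$. Applying \eqref{E:Leb} at $x_j$ and at $g_jx_j$, we get
\[
\int_{D_j}\big(|f(y)-f(x_j)|+|f(g_jy)-f(g_jx_j)|\big)\,dy=o(r_j^n).
\]
The measure of $D_j$ is comparable to $r_j^n$, so there are points $y_j\in D_j$ at which the integrand tends to zero. Then, by \eqref{E:auto},
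\[
J_j(y_j)^\lam=\Big|\frac{f(y_j)}{f(g_jy_j)}\Big|=\frac{f(x_j)}{f(g_jx_j)}+o(1)=J_j(x_j)^\lam+o(1).
\]
This contradicts \eqref{E:ratio} and proves the claim.

\medskip
STEP II. Since $s=n-p\lam$, formula \eqref{E:auto} gives $|f(x)|^pJ_g(x)^s=|f(gx)|^pJ_g(x)^n$. Therefore
\[
\int_E|f(x)|^pP_s(x)\,dx=\int_Hdg\int_{gE}|f(y)|^p\,dy\le\|f\|_p^p\int_Qdg<\infty .
\]
The first inequality holds because, if $y\in g_0E$, then $\{g\in H:y\in gE\}\subset g_0Q$. So $P_s<\infty$ almost everywhere on $E$. Since $f\ne0$ on $E$, no point of $E$ is fixed by an element of $H^-$. Hence $X_s$ has positive measure.

\medskip
STEP III. Conversely, suppose that $X=X_s$ has positive measure. By \eqref{E:conf} and the invariance of $dg$,
\be\label{E:Pinv}
J_h(x)^tP_t(hx)=P_t(x),\qquad h\in H,\ t\in\bbr .
\ee
The function $P_s$ is lower semicontinuous, and the points fixed by elements of $H^-$ form an $H$-invariant $\sigma$-compact set. So $X$ is an $H$-invariant Borel set. As $X\ne\emptyset$, the identity does not lie in $H^-$. Thus $\varepsilon=\pm1$ on $H^\pm$ defines a continuous character of $H$.

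Put $w=P_n/P_s>0$ on $X$. By a change of variable, \eqref{E:Pinv}, and unimodularity,
\[
\int_Xw\,dx=\int_Hdg\int_X\frac{dy}{P_s(g^{-1}y)}
=\int_X\frac{dy}{P_s(y)}\int_HJ_{g^{-1}}(y)^s\,dg=\int_Xdy<\infty .
\]
Moreover, $J_h(x)^{p\lam}w(hx)=w(x)$ for $h\in H$.

For $\phi\in C(\sn)$ and $x\in X$ put
\[
u_\phi(x)=\frac1{P_s(x)}\int_H\varepsilon(g)J_g(x)^s\phi(gx)\,dg .
\]
Then $|u_\phi|\le\|\phi\|_\infty$ and $u_\phi(hx)=\varepsilon(h)u_\phi(x)$. For fixed $x\in X$, the functional $\phi\mapsto u_\phi(x)$ is the difference of two nonzero finite positive measures, carried by the $\sigma$-compact sets $H^+x$ and $H^-x$. These sets are disjoint, because no element of $H^-$ fixes $x$. So the functional is not zero. Letting $\phi$ run over a countable dense subset of $C(\sn)$, we find one $\phi$ for which $u_\phi\ne0$ on a set of positive measure.

Define $f=u_\phi\,w^{1/p}$ almost everywhere on $X$, and $f=0$ outside $X$. Then $f$ is a nonzero element of $L^p(\sn)$, and $W_hf=\varepsilon(h)f$ for all $h\in H$. By Lemma \ref{L:one}, $F_Af=0$. \qed

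\end{document}
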